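\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\AM}{\mathcal{AM}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\teta}{\widetilde{\eta}}
\newcommand{\tnu}{\widetilde{\nu}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The augmented marking complex via flat cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Durham's theorem that the augmented marking complex of a surface is equivariantly quasiisometric to Teichm\"uller space with the Teichm\"uller metric. The quasiisometry sends an augmented marking to a Riemann surface glued from flat cylinders and copies of one fixed pair of pants. The proof uses no hierarchies, subsurface projections, distance formulas or product regions.
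\end{abstract}

\maketitle

\section{Introduction}

Several of the metric spaces attached to a surface $S$ can be modeled, at large scale, by graphs whose vertices are systems of curves. The marking complex of Masur--Minsky \cite{MM00} models the mapping class group $\MCG(S)$, and Brock \cite{Br03} proved that the pants graph models the Weil--Petersson metric on Teichm\"uller space, $\TT(S)$. For the Teichm\"uller metric $d_T$, one must also record how short the curves are. Durham \cite{Dur16} did this by attaching Groves--Manning horoballs \cite{GM08} to the marking complex. The resulting graph is the \emph{augmented marking complex}, $\AM(S)$.

Our aim is an elementary proof of the main theorem of \cite{Dur16}:

\begin{maintheorem}[Durham]\label{main}
Let $S$ be a connected, orientable surface of finite type with $\chi(S)<0$. There is an $\MCG(S)$-equivariant quasiisometry $G:\AM(S)\to(\TT(S),d_T)$.
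\end{maintheorem}

The proof in \cite{Dur16} first extends the Masur--Minsky hierarchy machinery to $\AM(S)$ and derives a distance formula. It then compares $\AM(S)$ with $\TT(S)$ using this formula and Minsky's product regions theorem \cite{Min96}. Eskin--Masur--Rafi \cite{EMR17} found the model independently, and work with it through Rafi's distance formula \cite{Raf07}, which rests on the same two theories. Variants appear in work of Bowditch \cite{Bow16} and, in the framework of hierarchical hyperbolicity, of Mangioni--Sisto \cite{MS26}.

We use none of this machinery, nor the hyperbolicity of the curve complex. Beyond basic facts about curves and quasiconformal maps, the inputs are the connectivity of the pants graph, Bers' theorem with the Collar Lemma, and Koebe's theorems. We do not recover the other results of \cite{Dur16}, such as the distance formula.

Where \cite{Dur16} defines $G$ by Fenchel--Nielsen coordinates, we join copies of a fixed pair of pants by flat cylinders, and read the length data as the logarithms of their heights. There are then three things to check.
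\begin{enumerate}
\item \emph{$G$ is Lipschitz.} A horoball edge is an affine map of one cylinder, and a flip does not see the heights of the other cylinders.
\item \emph{Augmented markings with nearby images are nearby.} A finiteness argument reduces this to the case of equal bases, where it follows from three intersection numbers per base curve.
\item \emph{The image of $G$ is quasidense.} Every pair of pants lies in the thrice-punctured sphere, and Koebe's theorems let us make its boundary round at bounded cost.
\end{enumerate}

Several ingredients come from earlier work. The overall plan, which needs only a bounded-to-bounded statement in place of a distance estimate, is that of the \v{S}varc--Milnor lemma and of \cite{Br03}; see also Abadie \cite{Aba26} for a recent use of it. Our surfaces are instances of the plumbing construction of Kra \cite{Kra90} and Earle--Marden \cite{EM12}. Bounding intersection numbers by extremal lengths, and treating flips by finiteness up to homeomorphism, are both done in \cite{Raf07} and \cite{Dur16}. The interpolation in Lemma \ref{round} is that of Gupta \cite[Lemma 5.1]{Gup14}, who used it to compare grafting, plumbing and Teichm\"uller deformations \cite{Gup13}. What we add is a choice of $G$ and a reduction to equal bases for which these tools suffice, uniformly over all of $\TT(S)$.

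The paper is organized as follows. Section 2 collects definitions and classical facts, Section 3 constructs $G$, and Section 4 proves Theorem \ref{main} and identifies a coarse inverse of $G$.

\section{Preliminaries}

In this section, we define $\AM(S)$ and state the facts about curves and Riemann surfaces that we need.

\subsection{Notation}

Fix an orientation of $S$, and regard any boundary components as punctures. A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves, and $i(\cdot,\cdot)$ is geometric intersection number. Let $\xi$ be the number of curves in a pants decomposition. We assume $\xi\geq1$, since otherwise both spaces in Theorem \ref{main} are points. A constant is \emph{uniform} if it depends only on $S$.

For $X,Y\in\TT(S)$, we have $d_T(X,Y)=\frac12\log K$, where $K$ is the least dilatation of a quasiconformal map $X\to Y$ isotopic to the change of marking. This metric is geodesic and $\MCG(S)$-invariant.

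\subsection{Markings}

Let $P$ be a pants decomposition and $\alpha\in P$. The component of $S\setminus(P\setminus\alpha)$ containing $\alpha$ is a one-holed torus or a four-holed sphere; we speak of the \emph{torus case} and the \emph{sphere case}. A \emph{transversal} to $\alpha$ is a curve in this component meeting $\alpha$ once or twice, respectively. Let $T_\alpha$ be the Dehn twist or the half-twist about $\alpha$, respectively. If $t$ is one transversal, then the curves $T_\alpha^nt$, $n\in\ZZ$, are all of them, and
\begin{equation}\label{farey}
i(t,T_\alpha^nt)\geq|n|.
\end{equation}

A (complete, clean) \emph{marking} $\mu$ consists of a pants decomposition $P$, its \emph{base}, and a transversal $t_\alpha$ to each $\alpha\in P$. A \emph{twist} at $\alpha$ replaces $t_\alpha$ with $T_\alpha^{\pm1}t_\alpha$; we write $T_\alpha^n\mu$ for the marking with $t_\alpha$ replaced by $T_\alpha^nt_\alpha$. A \emph{flip} at $\alpha$ exchanges $\alpha$ and $t_\alpha$, and then replaces the other transversals by nearby transversals for the new base. All we need about this last step is that it is $\MCG(S)$-invariant and has a finite, nonempty set of outcomes \cite[Lemma 2.4]{MM00}.

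There are finitely many $\MCG(S)$-orbits of pants decompositions, hence of markings, and hence of pairs of markings related by a flip.

\begin{theorem}[Hatcher--Thurston \cite{HT80}; see also \cite{HLS00}]\label{HT}
Any two pants decompositions of a connected, orientable surface of finite type are related by a finite sequence of moves, each of which replaces one curve by a transversal to it.
\end{theorem}

\begin{lemma}[Changing the base]\label{base}
For each $B$ there is an $N_0(B)$ with the following property. Let $\mu$ be a marking with base $P$, and let $Q$ be a pants decomposition such that
\[
i(\alpha,\beta)\leq B\quad\text{and}\quad i(t_\alpha,\beta)\leq B\qquad\text{for all }\alpha\in P\setminus Q,\ \beta\in Q.
\]
Then $\mu$ can be turned into a marking with base $Q$ by at most $N_0(B)$ twists and flips, none of them at a curve of $P\cap Q$.
\end{lemma}

\begin{proof}
Put $\rho=P\cap Q$. Some such sequence of moves exists: apply Theorem \ref{HT} to the components of $S\setminus\rho$, and realize each replacement of $\alpha$ by $\alpha'$ by twisting $t_\alpha$ until it equals $\alpha'$ and then flipping. The least length of such a sequence depends only on the $\MCG(S)$-orbit of $(\mu,Q)$, so it suffices to see that only finitely many orbits occur.

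We may therefore fix $\mu$ and $\rho$. The curves $\alpha$ and $t_\alpha$, for $\alpha\in P\setminus\rho$, fill every component of $S\setminus\rho$ that is not a pair of pants. That is, they cut it into disks and once-punctured disks. Each curve of $Q\setminus\rho$ lies in such a component and is made of at most $2\xi B$ simple arcs in these pieces. This leaves finitely many possibilities for $Q$.
\end{proof}

\subsection{The augmented marking complex}

We follow \cite[Subsection 3.2]{Dur16}. A vertex $\tmu=(\mu,D)$ of $\AM(S)$ is a marking $\mu$ together with an integer $D_\alpha\geq0$ for each base curve $\alpha$. There are three kinds of edges.
\begin{itemize}
\item A \emph{vertical edge} changes one $D_\alpha$ by $1$.
\item A \emph{twist edge} replaces $\mu$ by $T_\alpha^n\mu$, where $0<|n|<e^{D_\alpha}$.
\item A \emph{flip edge} performs a flip at a curve $\alpha$ with $D_\alpha=0$. The new base curve receives the integer $0$, and the others keep theirs.
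\end{itemize}
Let $d$ be the path metric in which edges have length $1$. Nothing below changes if one also allows $|n|=e^{D_\alpha}$, that is, single twists at level $0$.

Suppose $(\mu,D)$ and $(\mu',D')$ have the same base, with $t'_\alpha=T_\alpha^{n_\alpha}t_\alpha$, and let $k\geq1$ be an integer. Then
\begin{equation}\label{horo}
|D_\alpha-D'_\alpha|\leq k\ \text{ and }\ |n_\alpha|<e^{D_\alpha+k}\ \text{ for all }\alpha
\quad\Longrightarrow\quad
d\big((\mu,D),(\mu',D')\big)\leq(3k+1)\xi.
\end{equation}
Indeed, for each $\alpha$ we go up $k$ vertical edges, cross at most one twist edge, and go down at most $2k$ vertical edges. In the same way, a single twist always costs at most three edges.

\subsection{Extremal length}

All flat cylinders in this paper have circumference $1$, so their heights are their moduli. The \emph{extremal length} $\Ext_X(\gamma)$ is the infimum of $1/\mathrm{mod}(U)$ over annuli $U\subset X$ with core $\gamma$. A $K$-quasiconformal map changes moduli by a factor of at most $K$, so
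\begin{equation}\label{qc}
\Ext_Y(\gamma)\leq e^{2d_T(X,Y)}\,\Ext_X(\gamma).
\end{equation}
We also use the classical inequality (see \cite[Lemma 5.1]{Min93})
\begin{equation}\label{int}
i(\gamma,\delta)^2\leq\Ext_X(\gamma)\,\Ext_X(\delta).
\end{equation}
To prove it, take annuli $U,V$ with cores $\gamma,\delta$ and moduli $u,v$. Give $U$ its flat metric and extend this by zero to $X$; the total area is $u$. Each horizontal circle of $V$ crosses $U$ at least $i(\gamma,\delta)$ times, so it has length at least $u\,i(\gamma,\delta)$. Applying Cauchy--Schwarz on each circle and integrating over $V$ gives $v\,u^2\,i(\gamma,\delta)^2\leq u$.

\subsection{Bers pants decompositions}

Every $X\in\TT(S)$ has a pants decomposition whose hyperbolic lengths are at most a uniform constant; we call it a \emph{Bers pants decomposition}. By the Collar Lemma, disjoint simple geodesics have disjoint embedded collars, of width $\operatorname{arcsinh}(1/\sinh(\ell/2))$ for a geodesic of length $\ell$. See \cite[Chapters 4 and 5]{Bus92} for both facts. The modulus of the collar is a positive decreasing function of $\ell$, so we have:

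\begin{theorem}[Bers; Collar Lemma]\label{bers}
There is a uniform $m>0$ such that the curves of any Bers pants decomposition of any $X\in\TT(S)$ are the cores of disjoint, conformally embedded, closed flat cylinders of height at least $m$.
\end{theorem}

\subsection{Univalent maps}

Let $\DD$ be the open unit disk.

\begin{theorem}[Koebe; see {\cite[Chapter 2]{Duren}}]\label{koebe}
If $f:\DD\to\mathbb{C}$ is injective and holomorphic with $f(0)=0$, then $f(\DD)$ contains the open disk of radius $|f'(0)|/4$ about $0$, and $|f(z)|\leq|f'(0)|\,|z|/(1-|z|)^2$.
\end{theorem}

Write such a map as $f(z)=f'(0)(z+u(z))$. Then $u$ vanishes to second order at $0$ and is bounded by an absolute constant on $|z|\leq3/4$. By Cauchy's estimates, there is an absolute constant $c\geq1$ with
\begin{equation}\label{taylor}
|u(z)|\leq c|z|^2\quad\text{and}\quad|u'(z)|\leq c|z|\qquad\text{for }|z|\leq1/2.
\end{equation}

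\section{Construction of $G$}

In this section, we glue Riemann surfaces from standard pieces, and show that an augmented marking singles out one of them.

\subsection{The standard pair of pants}

Let $\Sigma$ be the Riemann sphere $\Chat$ minus the three cube roots of unity. Its six \emph{symmetries} are generated by $z\mapsto e^{2\pi i/3}z$ and $z\mapsto1/z$. For each cube root of unity $p$, put
\[
w_p(z)=2\,\frac{z-p}{z+p},\qquad\Delta_p=\{|w_p|<1\}.
\]
The disks $\Delta_p$ have disjoint closures, and the symmetries permute the coordinates $w_p$ up to sign. The metric $|dw_p|/(2\pi|w_p|)$ makes $\overline{\Delta}_p\setminus\{p\}$ a half-infinite flat cylinder. The \emph{standard pair of pants} is
\[
\Pi=\Chat\setminus\bigcup_p\Delta_p,
\]
and each of its boundary circles inherits a metric of length $1$.

The unit circle meets $\Pi$ in three \emph{seams}, one joining each pair of boundary circles. The circle $\RR p\cup\{\infty\}$ meets $\Pi$ in an \emph{arch}, which joins the antipodal points $w_p=\pm1$ of $\partial\Delta_p$ and separates the other two boundary circles. The symmetries permute the seams and the arches.

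\subsection{Model surfaces}

\begin{definition}[Models]
Let $P$ be a pants decomposition and $h=(h_\alpha)_{\alpha\in P}$ a tuple of positive numbers. A \emph{model} with base $P$ and heights $h$ is a marked Riemann surface glued, by isometries of boundary circles, from
\begin{itemize}
\item a copy of $\Pi$ for each component of $S\setminus P$,
\item a flat cylinder $C_\alpha=\RR/\ZZ\times[0,h_\alpha]$ with core $\alpha$ for each $\alpha\in P$, and
\item a half-infinite flat cylinder for each puncture.
\end{itemize}
\end{definition}

There are two ways to modify a model along $C_\alpha$. Each comes with a homeomorphism to the new model, which is the identity off $C_\alpha$ and which defines the new marking.
\begin{itemize}
\item \emph{Stretching} by a factor $\lambda>0$ uses $(x,y)\mapsto(x,\lambda y)$. The dilatation is $\max\{\lambda,1/\lambda\}$.
\item \emph{Twisting} by $s\in\RR$ uses $(x,y)\mapsto(x+sy/h_\alpha,y)$, with the top circle reglued accordingly. If $|s|\leq h_\alpha$, the dilatation is at most $(3+\sqrt5)/2<3$.
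\end{itemize}

A transversal to $\alpha$ is \emph{straight} in a model if it is represented by one seam and one vertical segment of $C_\alpha$ (in the torus case), or by two arches and two vertical segments of $C_\alpha$ (in the sphere case).

\begin{lemma}[Markings determine models]\label{models}
Let $\mu$ be a marking with base $P$, and let $h$ be a tuple of heights.
\begin{enumerate}
\item There is exactly one model $X(\mu,h)$ with base $P$ and heights $h$ in which every $t_\alpha$ is straight.
\item $X(\mu,h')$ is obtained from $X(\mu,h)$ by stretching, and $X(T_\alpha^n\mu,h)$ is obtained from it by twisting $C_\alpha$ by some $s$ with $|s|\leq|n|$.
\item Every model with base $P$ and heights $h$ becomes $X(\nu,h)$, for some marking $\nu$ with base $P$, after twisting each cylinder by at most $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue as for Fenchel--Nielsen twist parameters. Fix one model $X_0$ with base $P$ and heights $h$, and let $X$ be another. Every orientation-preserving homeomorphism of $\Pi$ is isotopic to a symmetry. So the change of marking $X_0\to X$ can be isotoped to be a symmetry on each copy of $\Pi$, an isometry on each half-infinite cylinder, and affine on each $C_\alpha$. Thus $X$ is obtained from $X_0$ by twisting each $C_\alpha$ by some $s_\alpha\in\RR$.

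There is a straight transversal to $\alpha$ exactly when the ends of the relevant seam, or of the two arches, face each other across $C_\alpha$. This depends only on $s_\alpha$. In the torus case, it holds on a coset of $\ZZ$. In the sphere case, since the ends of an arch are antipodal, it holds on a coset of $\frac12\ZZ$. As $s_\alpha$ runs through this coset, each step changes the straight transversal by one application of $T_\alpha$, always in the same direction. Hence each transversal is straight for exactly one value of $s_\alpha$. Since stretching preserves vertical segments, all three claims follow.
\end{proof}

\subsection{From $\AM(S)$ to $\TT(S)$}

For a vertex $\tmu=(\mu,D)$, define
\[
G(\tmu)=X\big(\mu,(e^{D_\alpha})_\alpha\big)\in\TT(S).
\]
A mapping class $g$ carries this model to one with base $gP$ and the same heights, in which the curves $gt_\alpha$ are straight. By Lemma \ref{models}(1), $G(g\tmu)=gG(\tmu)$. We work only with vertices; sending edges to Teichm\"uller geodesics extends $G$ equivariantly to the whole graph.

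\section{$G$ is a quasiisometry}

In this section, we verify the three properties listed in the introduction and deduce Theorem \ref{main}.

\subsection{$G$ is Lipschitz}

\begin{lemma}\label{lip}
There is a uniform $L$ such that $d_T(G(\tmu),G(\tmu'))\leq L$ whenever $\tmu$ and $\tmu'$ are adjacent.
\end{lemma}

\begin{proof}
By Lemma \ref{models}(2), a vertical edge stretches a cylinder by $e^{\pm1}$, and a twist edge twists a cylinder by at most its height. In both cases the dilatation is less than $3$.

Now let $\mu$ and $\mu'$ differ by a flip at $\alpha$, and let $\rho$ be the set of their common base curves. Put $X=X(\mu,\mathbf1)$ and $X'=X(\mu',\mathbf1)$, where $\mathbf1$ means that all heights are $1$. By uniqueness of tubular neighborhoods, the change of marking is isotopic to a diffeomorphism $f:X\to X'$ which takes each $C_\beta$ with $\beta\in\rho$, and each half-infinite cylinder, isometrically to its counterpart. Being conformal outside a compact set, $f$ is quasiconformal. There are finitely many orbits of pairs $(\mu,\mu')$, so we may choose $f$ with dilatation at most a uniform constant $K$.

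The two flipped curves carry the integer $0$. Hence $G(\tmu)$ and $G(\tmu')$ are obtained from $X$ and $X'$ by stretching only the cylinders $C_\beta$ with $\beta\in\rho$, by the same factors $e^{D_\beta}$ in both. Composing $f$ with these stretchings gives a map $G(\tmu)\to G(\tmu')$ in the correct isotopy class. It is an isometry on each such $C_\beta$ and equals $f$ elsewhere, so it is $K$-quasiconformal.
\end{proof}

\subsection{Short augmented markings}

\begin{definition}[Short]
Let $A\geq1$. An augmented marking $(\mu,D)$ is \emph{$A$-short} on $X\in\TT(S)$ if, for every base curve $\alpha$,
\[
\Ext_X(\alpha)\leq Ae^{-D_\alpha}\qquad\text{and}\qquad\Ext_X(t_\alpha)\leq Ae^{D_\alpha}.
\]
\end{definition}

By \eqref{qc}, an augmented marking which is $A$-short on $X$ is $Ae^{2d_T(X,Y)}$-short on $Y$.

\begin{lemma}\label{short}
There is a uniform $A_0\geq1$ such that every $\tmu$ is $A_0$-short on $G(\tmu)$.
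\end{lemma}

\begin{proof}
The cylinder $C_\alpha$ shows that $\Ext_{G(\tmu)}(\alpha)\leq e^{-D_\alpha}$. Let $W_\alpha$ be the union of $C_\alpha$ with the one or two adjacent copies of $\Pi$. When $C_\alpha$ has height $1$, there are only finitely many possibilities for the Riemann surface $W_\alpha$ together with its straight transversal. So $t_\alpha$ is then the core of an annulus in $W_\alpha$ of modulus at least $1/A_0$, with $A_0\geq 1$ uniform. Stretching $C_\alpha$ to height $e^{D_\alpha}$ is $e^{D_\alpha}$-quasiconformal on $W_\alpha$, and stretching the other cylinders does not affect $W_\alpha$. Hence $\Ext_{G(\tmu)}(t_\alpha)\leq A_0e^{D_\alpha}$.
\end{proof}

The next proposition takes the place of the distance formula.

\begin{proposition}[Short augmented markings are close]\label{proper}
For each $A$ there is an $N(A)$ such that $d(\tmu,\teta)\leq N(A)$ whenever $\teta$ is $A$-short on $G(\tmu)$.
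\end{proposition}

\begin{proof}
We may assume $A\geq A_0$, so that both $\tmu$ and $\teta$ are $A$-short on $G(\tmu)$. Write $P,t_\alpha,D_\alpha$ for the data of $\tmu$, and $Q,t'_\beta,D'_\beta$ for those of $\teta$. By \eqref{int}, for all $\alpha\in P$ and $\beta\in Q$,
\begin{equation}\label{four}
\begin{aligned}
i(\alpha,\beta)&\leq Ae^{(-D_\alpha-D'_\beta)/2},&\qquad i(\alpha,t'_\beta)&\leq Ae^{(-D_\alpha+D'_\beta)/2},\\
i(t_\alpha,\beta)&\leq Ae^{(D_\alpha-D'_\beta)/2},& i(t_\alpha,t'_\beta)&\leq Ae^{(D_\alpha+D'_\beta)/2}.
\end{aligned}
\end{equation}
Let $k$ be the least integer with $e^k>A^2$.

First suppose that $P=Q$, and take $\beta=\alpha$ in \eqref{four}. Both $i(\alpha,t'_\alpha)$ and $i(t_\alpha,\alpha)$ are at least $1$, so $e^{|D_\alpha-D'_\alpha|}\leq A^2<e^k$. Writing $t'_\alpha=T_\alpha^{n_\alpha}t_\alpha$ and using \eqref{farey}, we get
\[
|n_\alpha|\leq i(t_\alpha,t'_\alpha)\leq A^2e^{D_\alpha}<e^{D_\alpha+k}.
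\]
By \eqref{horo}, $d(\tmu,\teta)\leq N_1(A):=(3k+1)\xi$.

In general, each $\alpha\in P\setminus Q$ crosses some curve of $Q$, so the first inequality in \eqref{four} gives $e^{D_\alpha}\leq A^2$. For such $\alpha$ and all $\beta\in Q$, \eqref{four} then gives $i(\alpha,\beta)\leq A$ and $i(t_\alpha,\beta)\leq A^2$. Thus Lemma \ref{base} applies with $B=A^2$.

Starting from $\tmu$, lower $D_\alpha$ to $0$ for every $\alpha\in P\setminus Q$, using at most $k\xi$ edges. Then perform the moves given by Lemma \ref{base}. None is at a curve of $P\cap Q$, so each takes place at a curve carrying the integer $0$ and costs at most three edges. We arrive at an augmented marking $\tnu$ with base $Q$ and
\[
d(\tmu,\tnu)\leq N_2:=k\xi+3N_0(A^2).
\]
By Lemma \ref{lip}, $d_T(G(\tmu),G(\tnu))\leq LN_2$, so $\teta$ is $Ae^{2LN_2}$-short on $G(\tnu)$. Since $\tnu$ and $\teta$ have the same base, the first case gives $d(\tnu,\teta)\leq N_1(Ae^{2LN_2})$, and the triangle inequality finishes the proof.
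\end{proof}

\subsection{The image of $G$ is quasidense}

We first show that any conformal disk about a puncture of $\Sigma$ can be made round near its center.

\begin{lemma}[Rounding]\label{round}
There is an absolute constant $r\in(0,1)$ with the following property. Let $\phi:\DD\to\Chat$ be a conformal embedding which sends $0$ to a cube root of unity $p$ and omits the other two. Then there are a $2$-quasiconformal homeomorphism $\psi$ of $\Chat$, equal to the identity outside $\phi(\DD)$, and a number $a$ with $0<|a|r<1$, such that
\[
w_p\big(\psi(\phi(z))\big)=az\qquad\text{for }|z|\leq r.
\]
\end{lemma}

\begin{proof}
Let $v$ be a M\"obius map sending $p$ to $0$ and the other two roots to $1$ and $\infty$. Then $v\circ\phi$ is holomorphic, injective and omits $1$. Theorem \ref{koebe} gives first $|(v\circ\phi)'(0)|\leq4$, and then $|v(\phi(z))|\leq4|z|/(1-|z|)^2$. So there is an absolute $r_0\in(0,1)$ with $\phi(r_0\DD)\subset\Delta_p$.

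Thus $f(z)=w_p(\phi(r_0z))$ embeds $\DD$ in $\DD$ and fixes $0$, and $|f'(0)|\leq1$ by the Schwarz lemma. Write $f(z)=f'(0)(z+u(z))$ as in \eqref{taylor}, and put $r_1=1/(30c)$. Choose a smooth function $\chi$ with values in $[0,1]$, equal to $0$ for $|z|\leq r_1$ and to $1$ for $|z|\geq2r_1$, with $|\nabla\chi|\leq2/r_1$. Set
\[
\hat f(z)=f'(0)\big(z+\chi(z)u(z)\big).
\]
On the disk $E=\{|z|\leq2r_1\}$, the derivative of $\chi u$ has norm at most
\[
\frac{2}{r_1}\cdot4cr_1^2+2cr_1=10cr_1=\frac13.
\]
As $E$ is convex, $\hat f$ is an orientation-preserving embedding of $E$, with dilatation at most $(1+\frac13)/(1-\frac13)=2$. It agrees with $f$ on $\partial E$, so $\hat f(E)=f(E)$. Define $\psi$ to be $\hat f\circ f^{-1}$ on $f(E)$, in the coordinate $w_p$, and the identity elsewhere. The lemma holds with $r=r_0r_1$ and $a=f'(0)/r_0$.
\end{proof}

\begin{proposition}[Quasidensity]\label{dense}
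There is a uniform $R$ such that, for every $X\in\TT(S)$ and every Bers pants decomposition $P$ of $X$, some $\tmu$ with base $P$ satisfies $d_T(X,G(\tmu))\leq R$.
\end{proposition}

\begin{proof}
Define $H>0$ by $e^{-2\pi H}=r$, and put $\lambda=\max\{1,(2H+1)/m\}$. Stretch each of the cylinders from Theorem \ref{bers} by the factor $\lambda$. This is a $\lambda$-quasiconformal map from $X$ to a surface $X'$ in which the curves $\alpha\in P$ are the cores of disjoint flat cylinders of height at least $2H+1$. Divide each of these into two outer \emph{bands} of height $H$ and a middle cylinder $M_\alpha$ of height at least $1$.

Let $Y$ be the closure of a component of $X'\setminus\bigcup_\alpha M_\alpha$, and attach a half-infinite flat cylinder isometrically to each of its boundary circles. The result is a sphere with three punctures, which we identify conformally with $\Sigma$. Each attached cylinder, together with the adjacent band and the puncture, is the image of a conformal embedding $\phi:\DD\to\Chat$. By the choice of $H$, the attached cylinder is the image of $\{0<|z|\leq r\}$. These disks are disjoint and each contains just one puncture, so we may apply Lemma \ref{round} to all of them at once.

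We obtain a $2$-quasiconformal map from $Y$ onto $\Sigma$ minus some round disks $\{|w_p|<|a_p|r\}\subset\Delta_p$, one for each boundary circle of $Y$. This image is $\Pi$ with a flat cylinder attached along each boundary circle, half-infinite at the punctures of $S$ and finite otherwise. On each component of $\partial Y$ the map has the form $z\mapsto a_pz$, which is an isometry between circles of length $1$.

We may therefore glue the images of the pieces $Y$ isometrically to the cylinders $M_\alpha$, so that these maps fit together with the identity on each $M_\alpha$. In the new surface, $M_\alpha$ and the two finite cylinders next to it form a single flat cylinder, of height $h_\alpha\geq1$. So we have a $2$-quasiconformal map from $X'$ to a model with base $P$ and heights $h$, which we mark by means of this map.

By Lemma \ref{models}(3), twisting with dilatation less than $3$ takes this model to some $X(\mu,h)$. Put $D_\alpha=\lfloor\log h_\alpha\rfloor\geq0$. Stretching with dilatation less than $e$ takes $X(\mu,h)$ to $G(\mu,D)$. Thus $R=\frac12\log(6e\lambda)$ works.
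\end{proof}

\subsection{The quasiisometry}

\begin{proof}[Proof of Theorem \ref{main}]
The map $G$ is equivariant by construction, and its image is $R$-dense by Proposition \ref{dense}. Let $\tmu,\teta$ be vertices, and put $\ell=d_T(G(\tmu),G(\teta))$.

Divide a geodesic from $G(\tmu)$ to $G(\teta)$ into $n=\lfloor\ell\rfloor+1$ segments of length at most $1$. Choose vertices $\tmu=\tmu_0,\tmu_1,\dots,\tmu_n=\teta$ whose images lie within $R$ of the successive division points. Consecutive images are at most $2R+1$ apart, so $\tmu_{j+1}$ is $A_0e^{4R+2}$-short on $G(\tmu_j)$ by Lemma \ref{short}. By Proposition \ref{proper}, $d(\tmu_j,\tmu_{j+1})\leq N:=N(A_0e^{4R+2})$. Summing over $j$, and using Lemma \ref{lip} for the lower bound, we get
\[
\frac{\ell}{L}\ \leq\ d(\tmu,\teta)\ \leq\ N\ell+N.\qedhere
\]
\end{proof}

Finally, we check that $G$ is coarsely inverted by choosing shortest curves. For $X\in\TT(S)$, let $F(X)$ be an augmented marking whose base is a Bers pants decomposition of $X$, in which each $t_\alpha$ is a transversal of least extremal length, and with $D_\alpha=\max\{0,\lfloor-\log\Ext_X(\alpha)\rfloor\}$. Such transversals exist by \eqref{farey} and \eqref{int}.

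\begin{corollary}
Any such map $F:\TT(S)\to\AM(S)$ is a coarse inverse of $G$.
\end{corollary}

\begin{proof}
By Proposition \ref{dense}, there is a $\tmu^*$ with the same base as $F(X)$ and with $d_T(X,G(\tmu^*))\leq R$. It is $A$-short on $X$ for $A=A_0e^{2R}$. Denote its data by $t^*_\alpha$ and $D^*_\alpha$. From $\Ext_X(\alpha)\leq Ae^{-D^*_\alpha}\leq A$ and the definition of $D_\alpha$, we get $\Ext_X(\alpha)\leq Ae^{-D_\alpha}$ and $e^{D^*_\alpha}\leq Ae^{D_\alpha+1}$. Hence
\[
\Ext_X(t_\alpha)\leq\Ext_X(t^*_\alpha)\leq A^2e^{D_\alpha+1}.
\]
So $F(X)$ is $eA^2$-short on $X$, and thus uniformly short on $G(\tmu^*)$. Proposition \ref{proper} bounds $d(F(X),\tmu^*)$, and Lemma \ref{lip} then bounds $d_T(G(F(X)),X)$. Since $G$ is a quasiisometry, $F\circ G$ is also a bounded distance from the identity.
\end{proof}

\end{document}
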